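\documentclass[12pt]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rplus}{\mathbin{\widehat{+}}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Freiman-Lev conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $k>7$ integers with least element $0$, largest element $l$ and $\gcd(A)=1$.
Freiman and Lev conjectured that at least $\min\{l+k-2,\,3k-7\}$ integers are sums of two distinct elements of $A$.
Wang and Tang recently finished the proof, using induction and long classifications of extremal sets.
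We give a short proof of the whole conjecture which needs no induction on $k$, no classification and no computation.
It combines Kneser's theorem with the Vandermonde determinant.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For subsets $X$ and $Y$ of an abelian group, put
$$X+Y=\{x+y: x\in X,\ y\in Y\}, \ \ X\rplus Y=\{x+y: x\in X,\ y\in Y,\ x\neq y\},$$
and abbreviate $2X=X+X$, $2^{\wedge}X=X\rplus X$.
A \emph{representation} of $z$ in $X+Y$ is an ordered pair $(x,y)\in X\times Y$ with $x+y=z$.
All intervals $[a,b]$ are intervals of integers, and $\Z_m=\Z/m\Z$.

The starting point of the subject is a theorem of Freiman \cite{Freiman} from 1959.

\begin{thmA}
If $A\subseteq[0,l]$ has $k\geqslant3$ elements, $0,l\in A$ and $\gcd(A)=1$, then
$|2A|\geqslant\min\{l+k,\,3k-3\}$.
\end{thmA}

Freiman and Lev (see \cite{Lev}) proposed an analogue for restricted sumsets.

\begin{conj}
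If $A\subseteq[0,l]$ has $k>7$ elements, $0,l\in A$ and $\gcd(A)=1$, then
$$|2^{\wedge}A|\geqslant\min\{l+k-2,\,3k-7\}.$$
\end{conj}

In 1999, Freiman, Low and Pitman \cite{FLP} reached the bound $2.5k-5$ for $l\geqslant2k-2$.
In 2000, Lev \cite{Lev} settled the range $l\leqslant2k-5$ and raised the coefficient $2.5$ to $(3+\sqrt5)/2$.
In 2002, Schoen \cite{Schoen} raised it to $3-o(1)$.
Wang and Tang then treated the range $2k-4\leqslant l\leqslant2k-3$ in \cite{WT1}, and the sets with $l\geqslant 2k-2$ whose second largest element is below $2k-4$ in \cite{WT2}.
In 2026, building on both papers, they \cite{WT3} disposed of the last case.

\begin{thmB}
If $A=\{0=a_0<a_1<\cdots<a_{k-1}\}$ satisfies $k>7$, $\gcd(A)=1$, $a_{k-2}\geqslant2k-4$ and $a_{k-1}\geqslant2k-2$, then $|2^{\wedge}A|\geqslant3k-7$.
\end{thmB}

Our aim is a short proof of Theorem B. The hypothesis on $a_{k-2}$ will play no role.

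\begin{thm}\label{T1}
If $A\subseteq[0,l]$ has $k>7$ elements, $0,l\in A$, $\gcd(A)=1$ and $l\geqslant2k-3$, then $|2^{\wedge}A|\geqslant3k-7$.
\end{thm}

The remaining values of $l$ are covered by \cite{Lev,WT1} and are not needed for Theorem B.
We reprove them at the end, so that the entire conjecture is established here.

\begin{thm}\label{T2}
The conjecture holds for $l\leqslant2k-4$.
\end{thm}

We reduce $A$ modulo $l$ and apply Kneser's theorem, as Lev and Smeliansky \cite{LS} did for Theorem A and Lev \cite{Lev} did for restricted sums.
The obstacle on this route is to bound the number of residues that are lost when equal summands are forbidden.
Our main observation (Proposition \ref{P1}) is that a counterexample could lose at most two.

Its proof uses sums of roots of unity with prescribed zeros, an idea that goes back to Tao \cite{Tao} and, for restricted sums, to Guo and Sun \cite{GS}.
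The closest earlier work is the recent proof by Wang \cite{Wang} of another conjecture of Lev, which we quote in a special case.

\begin{thmC}
Let $X,Y\subseteq\Z_m$. If some element has exactly one representation in $X+Y$, then $|X\rplus Y|\geqslant|X|+|Y|-3$.
\end{thmC}

We do not use Theorem C, whose proof is long. A weaker statement, Lemma \ref{L3}, is enough, and we prove it in full.
The sequences $U,V,H,K$ in that proof, the identities \eqref{eR} and \eqref{eK}, the bound $|X|+|Y|-4$ and the impossibility of $K=0$ are found in \cite[Section 2]{Wang}.
What we add is the companion identity \eqref{eKs} and the use of complex conjugation.
These allow us to dispense with the analysis in \cite[Sections 3 and 4]{Wang}.

Section \ref{S2} contains the lemmas, and Section \ref{S3} the bound on the lost residues.
Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Lemmas}\label{S2}

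We take for granted the trivial bounds $|P+Q|\geqslant|P|+|Q|-1$ and $|2^{\wedge}P|\geqslant2|P|-3$ for finite nonempty sets of integers, and the following classical theorem.

\begin{lem}[Kneser \cite{Kneser}; see also \cite{Nathanson}, Chapter 4]\label{L1}
Let $B\subseteq\Z_m$ be nonempty and let $\Gamma=\{g\in\Z_m: g+2B=2B\}$. Then $|2B|\geqslant2|B+\Gamma|-|\Gamma|$.
\end{lem}

Fix a primitive $m$th root of unity $\zeta\in\mathbb{C}$. For $Z\subseteq\Z_m$, a \emph{$Z$-sequence} is a sequence
$$F_i=\sum_{z\in Z}c_z\zeta^{zi} \ \ (i\in\Z)$$
with complex coefficients $c_z$. Such sequences are periodic.
They form a vector space which is preserved by shifts of the index and by $F_i\mapsto\overline{F_{-i}}$.

\begin{lem}\label{L2}
If a $Z$-sequence has $|Z|$ consecutive zeros, then all its coefficients are zero.
Given $|Z|-1$ consecutive integers, some nonzero $Z$-sequence vanishes on them; it is unique up to a constant factor, and none of its coefficients is zero.
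\end{lem}

\begin{proof}
The first assertion holds because a Vandermonde determinant with distinct nodes is nonzero.
It follows that $|Z|-1$ consecutive zeros are independent linear conditions, so they define a one-dimensional space.
A sequence in this space with $c_z=0$ is a $(Z\setminus\{z\})$-sequence, hence is zero.
\end{proof}

\begin{lem}\label{L3}
Let $X,Y\subseteq\Z_m$ with $|X|=r\geqslant3$ and $|Y|=s\geqslant3$. Suppose that some element has exactly one representation in $X+Y$.

(1) If $X=Y$, then $|X\rplus Y|\geqslant r+s-3$.

(2) In general $|X\rplus Y|\geqslant r+s-4$, and if equality holds, then $|X+Y|\geqslant r+s+1$.
\end{lem}

\begin{proof}
Put $C=X\rplus Y$. We may assume that $|C|\leqslant r+s-4$. By Lemma \ref{L2}, a $C$-sequence is then determined by its values on the $r+s-4$ points of
$$I=[2-r,\,s-3].$$
Choose a nonzero $X$-sequence $U$ and a nonzero $Y$-sequence $V$ such that
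\begin{equation}\label{eZ}
U_{2-r}=\cdots=U_0=0, \ \ V_0=\cdots=V_{s-2}=0.
\end{equation}
If $X=Y$, we take $V_i=\overline{U_{-i}}$.
By Lemma \ref{L2}, the values $U_1$, $V_{-1}$, $V_{s-1}$ and all the coefficients $u_x$, $v_y$ of $U$, $V$ are nonzero.
For fixed integers $a$ and $b$,
$$U_{i+a}V_{i+b}=\sum_{x\in X,\ y\in Y}u_xv_y\zeta^{ax+by}\,\zeta^{(x+y)i}.$$
This shows two things.
\begin{itemize}
\item Each such product is a \emph{nonzero} $(X+Y)$-sequence, since the uniquely represented element has a nonzero coefficient.
\item The difference of two such products with the same $a+b$ is a $C$-sequence, since the terms with $x=y$ cancel.
\end{itemize}
By \eqref{eZ}, the $C$-sequence $U_iV_{i+1}-U_{i+1}V_i$ vanishes on $I$. Hence we may write
\begin{equation}\label{eR}
R_i=U_iV_{i+1}=U_{i+1}V_i \ \ (i\in\Z).
\end{equation}
Let $p$ be the least positive integer with $U_pV_p\neq0$.
Then $p\geqslant s-1\geqslant2$, so $U_iV_i=0$ for $i=p-1$ and $i=p-2$. Together with \eqref{eR} at $i=p-1$, this gives
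\begin{equation}\label{ep}
U_{p-1}=V_{p-1}=0, \ \ U_{p-2}V_{p-2}=0.
\end{equation}
Now consider the four $C$-sequences
\begin{align*}
H_i&=U_iV_i-U_{i-1}V_{i+1}, & K_i&=U_iV_{i+1}-U_{i-1}V_{i+2},\\
H^*_i&=V_iU_i-V_{i-1}U_{i+1}, & K^*_i&=V_iU_{i+1}-V_{i-1}U_{i+2}.
\end{align*}
By \eqref{ep} we have $H_p=H^*_p=U_pV_p\neq0$, so no shift of $H$ or $H^*$ vanishes on the whole of $I$.

By \eqref{eZ}, $H$ vanishes on the $r+s-5$ points of $[3-r,s-3]$. Hence $|C|\geqslant r+s-4$, which is the first claim of (2).
Moreover, within $I$, the sequence $H_i$ is nonzero exactly at the first point, $H_{i+1}$ is nonzero exactly at the last point, and $K_i$ vanishes at all other points.
So there are unique constants $\alpha,\beta$ such that
\begin{equation}\label{eK}
K_i=\alpha H_i+\beta H_{i+1}
\end{equation}
on $I$, and therefore on $\Z$.
In the same way, within $I$, the sequence $H^*_i$ is nonzero exactly at $0$, $H^*_{i+1}$ is nonzero exactly at $-1$, and $K^*_i$ vanishes at all other points.
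So there are unique constants $\alpha^*,\beta^*$ such that
\begin{equation}\label{eKs}
K^*_i=\alpha^*H^*_i+\beta^*H^*_{i+1} \ \ (i\in\Z).
\end{equation}
Taking $i=-1$ gives $\beta^*=V_{-2}/V_{-1}$.

If $U_{p-2}=0$, then $K_{p-1}=H_{p-1}=0$ by \eqref{ep}, and \eqref{eK} reduces to $\beta H_p=0$.
The same applies to \eqref{eKs} if $V_{p-2}=0$. Thus
\begin{equation}\label{eb}
U_{p-2}=0\Longrightarrow\beta=0, \qquad V_{p-2}=0\Longrightarrow\beta^*=0.
\end{equation}

(1) Let $X=Y$. From $V_i=\overline{U_{-i}}$ we get $\overline{H_{-i}}=H_i$ and $\overline{K_{-i-1}}=K_i$.
Conjugating \eqref{eK} at $-i-1$ yields $K_i=\overline{\beta}H_i+\overline{\alpha}H_{i+1}$, so $\alpha=\overline{\beta}$.
Likewise $\alpha^*=\overline{\beta^*}$.
By \eqref{ep} and \eqref{eb}, one of $K$ and $K^*$ is therefore identically zero.
That is, either $R_i=U_{i-1}V_{i+2}$ for all $i$, or $R_i=V_{i-1}U_{i+2}$ for all $i$.

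If $R_i\neq0$, then $U_{i+1}V_{i+1}\neq0$ by \eqref{eR}, and one of $V_{i+2}$, $U_{i+2}$ is nonzero by what we have just shown.
Hence $R_{i+1}\neq0$ by \eqref{eR}.
As $R$ is periodic and nonzero, it never vanishes. But $R_0=0$, a contradiction.

(2) By \eqref{eZ} and \eqref{eR}, $R$ vanishes on $[1-r,s-2]$. Suppose that $R_{s-1}=U_{s-1}V_s\neq0$.
Then $p=s-1$ and $V_{p-2}=V_{s-3}=0$. By \eqref{eb} we have $\beta^*=0$, that is, $V_{-2}=0$.
The $Y$-sequence $\overline{V_{s-2-i}}$ vanishes on $[0,s-2]$, so it is a multiple of $V_i$ by Lemma \ref{L2}.
Taking $i=-2$ gives $V_s=0$, a contradiction. Hence $R_{s-1}=0$.

If we replace $X,Y,U_i,V_i$ by $Y,X,\overline{V_{-i}},\overline{U_{-i}}$, then $R_i$ becomes $\overline{R_{-i-1}}$, and the same argument gives $R_{-r}=0$.
So the nonzero $(X+Y)$-sequence $R$ has $r+s$ consecutive zeros, and $|X+Y|\geqslant r+s+1$ by Lemma \ref{L2}.

Lemma \ref{L3} is proved.
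\end{proof}

\section{Small restricted sumsets in cyclic groups}\label{S3}

\begin{pro}\label{P1}
Let $B\subseteq\Z_l$ and $|B|=n$. If $|2^{\wedge}B|\leqslant2n-4$, then $|2B\setminus2^{\wedge}B|\leqslant2$.
\end{pro}

\begin{proof}
Put $D=2B\setminus2^{\wedge}B$ and suppose that $|D|\geqslant3$.
Every representation of an element $w\in D$ has the form $(a,a)$, so $n\geqslant3$.
By Lemma \ref{L3} (1), $w$ has at least two representations.
Hence $l=2h$ is even, and $w=2a$ with $a,a+h\in B$.
In particular $w+h=a+(a+h)\notin D$, so the natural map $\pi:\Z_l\to\Z_h$ is injective on $D$.

We apply the Dyson transform with shift $h$ and pass to $\Z_h$; that is, we put
$$X=\pi(B\cap(B+h)), \ \ Y=\pi(B).$$
Then $X\subseteq Y$ and $|X|+|Y|=n$.
If $z\in\Z_l$, then every representation $\pi(z)=x+y$ in $X+Y$ lifts to a representation of $z$ in $B+B$.
Indeed, take $b\in B$ with $\pi(b)=y$; then $z-b\in\pi^{-1}(x)\subseteq B$.

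It follows that for $w=2a\in D$ as above, $(\pi(a),\pi(a))$ is the only representation of $\pi(w)$ in $X+Y$. Thus
$$|Y|\geqslant|X|\geqslant3, \ \ |X+Y|\geqslant|X\rplus Y|+3.$$
It also follows that both preimages of an element of $X\rplus Y$ lie in $2^{\wedge}B$.
Finally, both preimages of an element of $X+Y$ lie in $2B$, and at most one of them lies in $D$. Therefore
\begin{equation}\label{eD}
|X\rplus Y|+|X+Y|\leqslant|2^{\wedge}B|\leqslant2n-4.
\end{equation}
The last two displays give $|X\rplus Y|\leqslant n-4$.
By Lemma \ref{L3} (2) we have $|X\rplus Y|=n-4$ and $|X+Y|\geqslant n+1$, contrary to \eqref{eD}.

Proposition \ref{P1} is proved.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $B$ be the image of $A$ in $\Z_l$, and put $n=|B|=k-1$ and $D=2B\setminus2^{\wedge}B$.
Each residue class in $2^{\wedge}B$ contains an element of $2^{\wedge}A$.
The $n-1$ nonzero classes in $B$ belong to $2^{\wedge}B$, and each contains two elements of $2^{\wedge}A$, of the form $0+a$ and $a+l$. Hence
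\begin{equation}\label{e1}
|2^{\wedge}A|\geqslant|2^{\wedge}B|+n-1.
\end{equation}
Suppose that $|2^{\wedge}A|\leqslant3k-8=3n-5$. By \eqref{e1} and Proposition \ref{P1},
\begin{equation}\label{e2}
|2^{\wedge}B|\leqslant2n-4, \ \ |D|\leqslant2, \ \ |2B|\leqslant2n-2.
\end{equation}
So far the size of $l$ has not been used.

Since $l\geqslant2n-1$, the stabilizer $\Gamma$ of $2B$ is a proper subgroup of $\Z_l$. Put $d=|\Gamma|$.
Let $B_0,\ldots,B_t$ be the nonempty intersections of $B$ with the cosets of $\Gamma$, where $0\in B_0$.
We have $t\geqslant1$ because $\gcd(A)=1$, and
\begin{equation}\label{e3}
td+|B_i|\geqslant n, \ \ i=0,\ldots,t.
\end{equation}
By Lemma \ref{L1} and \eqref{e2}, we have $d\geqslant2$, and $2B$ is a union of at least $2t+1$ cosets.
At least $t$ of these are disjoint from $B$; call them \emph{new}.

Let $Z$ be any new coset, and let $i,j$ be any indices with $B_i+B_j\subseteq Z$.
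Counting as for \eqref{e1}, we find at least
$$2td-|D\setminus Z|+n-1$$
elements of $2^{\wedge}A$ whose residues lie outside $Z$.
To find elements with residues in $Z$, we lift $B_i$ and $B_j$ to subsets of $A\setminus\{l\}$ and add them in $\Z$.

If $i\neq j$, this gives at least $|B_i|+|B_j|-1$ elements. By \eqref{e2} and \eqref{e3},
$$|2^{\wedge}A|\geqslant(td+|B_i|)+(td+|B_j|)+n-4\geqslant3n-4,$$
a contradiction. So we always have $i=j$, and we obtain at least $2|B_i|-3$ elements.
Comparing the total with $3n-5$ gives
$$2(td+|B_i|-n)+1\leqslant|D\setminus Z|\leqslant2.$$
Hence equality holds in \eqref{e3}, which means that every part of $B$ other than $B_i$ is a full coset.
Also, there is $b\in B$ with $2b\in D\setminus Z$. Since $b\notin B_i$, we have $b+\Gamma\subseteq B$.
For each $g\in\Gamma$, the representation $2b=(b+g)+(b-g)$ now forces $2g=0$. As $\Gamma$ is cyclic, $d=2$.

We have shown that a new coset contains no $B_i+B_j$ with $i\neq j$, so it contains one of the $t$ sets $2B_1,\ldots,2B_t$.
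There are at least $t$ new cosets, so each contains exactly one of these sets.
Since $|B_i|\leqslant2$ for all $i$, at most one of the two elements of a new coset lies in $2^{\wedge}B$.
Thus every new coset meets $D$, and $t\leqslant|D|\leqslant2$. We conclude that
$$k=n+1\leqslant2(t+1)+1\leqslant7,$$
a contradiction.

Theorem \ref{T1} is proved, and with it Theorem B. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

We keep $B$, $n$ and $D$ as in Section \ref{S4}.
For every $w\in\Z_l$ we have $|B\cap(w-B)|\geqslant2n-l$, while $2x=w$ has at most two solutions.
If $l\leqslant2k-5=2n-3$, it follows that $2^{\wedge}B=\Z_l$, and \eqref{e1} gives $|2^{\wedge}A|\geqslant l+k-2$.

Now let $l=2n-2=2h$ and suppose that $|2^{\wedge}A|\leqslant3n-5$.
Then $2B=\Z_l$, so \eqref{e2} gives $|D|=2$ and $|2^{\wedge}B|=2n-4$, and equality holds in \eqref{e1}.
Consequently $0\notin D$, as $l\in2^{\wedge}A$, and
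\begin{equation}\label{e4}
\text{every class modulo $l$ that contains two elements of $2^{\wedge}A$ belongs to $B$.}
\end{equation}
In particular, for distinct $x,y\in[0,h-1]$,
\begin{equation}\label{e5}
x,\ y,\ x+h,\ y+h\in A\Longrightarrow x+y\in A.
\end{equation}
Let $\chi$ be the indicator function of $A+l\Z$.
For $w\in D$, the sets $B$ and $w-B$ meet exactly in the two solutions of $2x=w$, and so they cover $\Z_l$.
This gives the reflection property that is also used in \cite{WT1,WT3}:
\begin{equation}\label{e6}
\chi(x)+\chi(w-x)=\begin{cases}2&\text{if }2x\equiv w\pmod l,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Thus $D=\{2a,2b\}$ with $0<a<b<h$ and $a,b,a+h,b+h\in A$. Put
$$\varphi(x)=\chi(x)-\chi(x+h), \ \ q=\gcd(2b-2a,\,l).$$
By \eqref{e6} we have $\varphi(2a-x)=\varphi(2b-x)=-\varphi(x)$, so $\varphi$ has period $q$.

Suppose that $\varphi=0$, that is, $B+h=B$.
By \eqref{e5}, two distinct elements of $B$ have their sum in $B$, unless they form one of the $n/2-1$ pairs $\{x,x+h\}\neq\{0,h\}$.
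Then $2n-4\leqslant n+n/2-1$, which is false for $n\geqslant7$.
So $\varphi\neq0$. Since $\varphi(x+h)=-\varphi(x)$, we have $\varphi(f)=1$ for some $f$, and $q\nmid h$.
As $q\mid2h$, it follows that $h\equiv q/2\pmod q$. The congruences below are modulo $q$.

\medskip
{\bf Case 1.} $h\in A$.
By \eqref{e6} we have $\chi(2a-h)=0$, and then $\chi(h+2b-2a)=1$.
So $A\setminus\{l\}$ has at least two elements congruent to $h$.
Since $\varphi(f)=1$, it has $l/q$ elements congruent to $f$ and none congruent to $f+h$.
In particular $f\not\equiv h$, because $0\in A$.
Hence $2^{\wedge}A$ has at least $l/q+1$ elements congruent to $f+h$.
Two of them lie in the same class modulo $l$, contrary to \eqref{e4}.

\medskip
{\bf Case 2.} $h\notin A$.
Then $\varphi(0)=1$ and $\varphi(2a)=-1$, so $A$ contains all multiples of $q$ in $[0,l]$ and no integer congruent to $2a$.
We have $a\in A$, and $a+b\in A$ by \eqref{e5}. Hence $a\not\equiv0$ and $b\not\equiv a$, and the latter gives $b-a\equiv q/2$.
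Let $c$ be either of the integers $a+h\pm q/2$. Then $a\leqslant c\leqslant b+h$ and $c\equiv a\equiv b+h$, so
$$c=a+(c-a), \ \ c+l=(b+h)+(c+l-b-h)$$
both lie in $2^{\wedge}A$. By \eqref{e4}, both values of $c$ lie in $A\setminus\{l\}$.
Their sum is $2a+l$, contrary to $2a\in D$.

\medskip
Theorem \ref{T2} is proved. \qed

\end{document}
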